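\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\up}[1]{{}^{#1}\Upsilon}
\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Growth of 2-unitary operads via Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao, Ye and Zhang proved that a 2-unitary operad of polynomial growth has
a rational generating series, and that its Gelfand-Kirillov dimension is
the index of its first vanishing truncation ideal. We deduce this theorem
from one short exact sequence and Pascal's rule. The proof uses no basis
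theorem and no permutations, so it also applies to plain operads.
\end{abstract}

\keywords{operad, 2-unitary, truncation, Gelfand-Kirillov dimension,
generating series}


\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

The dimensions of the components of a linear operad generalize the
codimensions of a PI-algebra. In general they can behave quite
irregularly. Bao, Ye and Zhang \cite{BYZ} discovered that they do not
when the operad contains a binary operation with a unit, and they
described the growth in terms of truncation ideals. The purpose of this
note is to give a short proof of their theorem.

Fix a field $\Bbbk$. Our operads are $\Bbbk$-linear and may be either
symmetric or plain (that is, non-symmetric). The identity of an operad
$\ip$ is written $\1_1$. As in \cite{BYZ}, we call $\ip$
\emph{2-unitary} if $\ip(0)=\Bbbk\1_0$ is one-dimensional and some
$\1_2\in\ip(2)$ satisfies
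\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
\1_2\circ_1\1_0=\1_1=\1_2\circ_2\1_0 .
\end{equation}
The product $\1_2$ need not be associative or commutative.

\subsection{Definition of truncations}
For a subset $I$ of $[n]=\{1,\dots,n\}$, the \emph{restriction}
$\pi^I\colon\ip(n)\to\ip(|I|)$ substitutes $\1_0$ into every input
outside $I$. The \emph{truncations} of $\ip$ are $\up{0}=\ip$ and, for
$k\geq1$,
\begin{equation}
\label{E0.0.2}\tag{E0.0.2}
\up{k}(n)=\bigcap_{I\subseteq[n],\ |I|=k-1}\Ker\pi^I\quad(n\geq k),
\qquad\qquad \up{k}(n)=0\quad(n<k).
\end{equation}

\subsection{Truncations and Gelfand-Kirillov dimension}
Suppose that $\ip$ is \emph{locally finite}, so that every $\ip(n)$ is
finite dimensional. This is also the standing assumption of \cite{BYZ}
when growth is discussed. The \emph{generating series} and the
\emph{Gelfand-Kirillov dimension} of $\ip$ are
\[
G_\ip(t)=\sum_{n\geq0}\dim\ip(n)\,t^n,\qquad
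\gkdim\ip=\limsup_{n\to\infty}\ \log_n\Big(\sum_{i=0}^n\dim\ip(i)\Big),
\]
and \emph{polynomial growth} means that $\gkdim\ip<\infty$. For symmetric
operads the following result is \cite[Theorem 0.1]{BYZ}.

\begin{theorem}
\label{thm0.1}
Let $\ip$ be a locally finite 2-unitary operad, symmetric or plain.
\begin{enumerate}
\item[(1)]
If $\ip$ has polynomial growth, then $\gkdim\ip$ is a positive integer
and $G_\ip(t)$ is a rational function.
\item[(2)]
The growth of $\ip$ is polynomial exactly when $\up{k}=0$ for some $k$.
Moreover,
\[
\gkdim\ip=\max\{k\mid\up{k}\neq0\}+1=\min\{k\mid\up{k}=0\},
\]
where the last two expressions mean $\infty$ if no truncation vanishes.
\end{enumerate}
\end{theorem}

The idea of the proof is that the finite differences of the sequence
$\dim\ip(n)$ are again dimensions. Let $K(a,b)$ be the space of
operations of arity $a+b$ that vanish when $\1_0$ is substituted into
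any one of the first $a$ inputs. Substituting $\1_0$ into the next input
gives an exact sequence
\[
0\longrightarrow K(a+1,b)\longrightarrow K(a,b+1)
\longrightarrow K(a,b)\longrightarrow0
\]
[Lemma \ref{lem2.1}]. So the dimensions of these spaces obey Pascal's
rule. The two edges of the array are $K(0,n)=\ip(n)$ and
$K(k,0)=\up{k}(k)$, and this ties the growth to the truncations.

\subsection{Chain conditions on ideals}
The exact sequence restricts to every ideal of $\ip$. We therefore
recover \cite[Theorem 0.3]{BYZ} as well, again including the plain case.

\begin{corollary}
\label{cor0.2}
A locally finite 2-unitary operad has polynomial growth if and only if
its ideals satisfy the descending chain condition. In that case they also
satisfy the ascending chain condition.
\end{corollary}

\subsection{Earlier work}
The proof in \cite{BYZ} constructs an explicit basis of each quotient
$\up{k}(n)/\up{k+1}(n)$. The basis elements are built from iterated
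products $\1_m$ and one shuffle permutation for each subset of $[n]$.
Their restrictions are computed by equivariance, and then spanning and
independence are checked \cite[Lemmas 2.11 and 4.3, Corollary 4.4,
Theorems 4.5 and 4.6]{BYZ}. The later papers \cite{BFYZ,BFX} quote the
result from there, and we know of no other proof in this generality.
Lemma \ref{lem2.1} replaces the whole construction. It needs only one
copy of $\1_2$ and one input at a time.

Several ingredients are not new. The formula \eqref{E2.1.3} for
$\dim\ip(n)$ is due to \cite{BYZ}. For unital PI-algebras in
characteristic zero it is the classical relation between codimensions
and proper codimensions \cite{Dr}. The operators $\theta\circ_i\1_2$ and
$\1_2\circ_1\theta$, and their commutation rules with restrictions,
appear in \cite[Section 2.2]{BYZ}. Roig \cite{Ro} uses the former as
degeneracy maps in his work on strict units. If $\1_2$ is associative,
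then $\ip$ is a cosimplicial vector space \cite[Section 3]{MS}, and
\eqref{E2.1.3} follows from the Dold-Kan correspondence. Our device of
intersecting the kernels one at a time is borrowed from the standard
proof of the normalization theorem for simplicial abelian groups
\cite[Section III.2]{GJ}. For a general $\1_2$ the cosimplicial
identities fail. The observation made here is that this one step needs
only \eqref{E0.0.1}, and that it suffices for Theorem \ref{thm0.1}. None
of the results just mentioned is used in the proofs below.

\medskip
Section \ref{sec1} fixes notation and records an elementary property of
truncations. Theorem \ref{thm0.1} is proved in Section \ref{sec2}.
Section \ref{sec3}, which is not needed for the theorem, contains the
proof of Corollary \ref{cor0.2} and two remarks.

\section{Preliminaries}
\label{sec1}

From now on $\ip$ is a 2-unitary operad. Besides the identity law
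$\theta\circ_i\1_1=\theta=\1_1\circ_1\theta$, we use the two
associativity axioms \cite[Section 5.3.4]{LV}: for $\lambda\in\ip(l)$,
$\mu\in\ip(m)$ and any operation $\nu$,
\begin{align}
\label{E1.0.1}\tag{E1.0.1}
(\lambda\circ_i\mu)\circ_{i-1+j}\nu&=\lambda\circ_i(\mu\circ_j\nu),
&&1\leq i\leq l,\ 1\leq j\leq m,\\
\label{E1.0.2}\tag{E1.0.2}
(\lambda\circ_i\mu)\circ_{k-1+m}\nu&=(\lambda\circ_k\nu)\circ_i\mu,
&&1\leq i<k\leq l.
\end{align}

For $1\leq i\leq n$, the \emph{contraction}
$\Gamma^i\colon\ip(n)\to\ip(n-1)$ is given by
$\Gamma^i\theta=\theta\circ_i\1_0$. Substitutions of $\1_0$ can be made
one at a time and in any order, by \eqref{E1.0.2}. So the restrictions
$\pi^I$ are exactly the composites of contractions, the empty composite
included. A composite that goes from arity $n\geq k$ to an arity less
than $k$ passes through arity $k-1$. Thus \eqref{E0.0.2} says that
$\up{k}$ \emph{consists of the operations killed by every composite of
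contractions that ends in an arity less than $k$}. In particular, the
truncations form a descending chain, each is stable under contractions,
and
\begin{equation}
\label{E1.0.3}\tag{E1.0.3}
\up{k}(k)=\{\theta\in\ip(k)\mid\Gamma^i\theta=0\text{ for }1\leq i\leq k\}.
\end{equation}

\begin{lemma}
\label{lem1.1}
Let $k\geq0$. Then $\up{k}\neq0$ if and only if $\up{j}(j)\neq0$ for some
$j\geq k$.
\end{lemma}

\begin{proof}
If $j\geq k$, then $\up{j}(j)\subseteq\up{k}(j)$. Conversely, take a
nonzero $\theta$ in $\up{k}$ of least arity $j$. Then $j\geq k$. Each
$\Gamma^i\theta$ lies in $\up{k}$ and has smaller arity, so it is zero.
Hence $\theta\in\up{j}(j)$.
\end{proof}

\section{Pascal's rule and dimension computation}
\label{sec2}

\subsection{The exact sequence}
For $a,b\geq0$, put
\[
K(a,b)=\{\theta\in\ip(a+b)\mid\Gamma^i\theta=0\text{ for }1\leq i\leq a\}.
\]
Then $K(0,n)=\ip(n)$, and $K(k,0)=\up{k}(k)$ by \eqref{E1.0.3}.

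\begin{lemma}
\label{lem2.1}
For all $a,b\geq0$, the contraction $\Gamma^{a+1}$ maps $K(a,b+1)$ onto
$K(a,b)$, with kernel $K(a+1,b)$.
\end{lemma}

\begin{proof}
Throughout, $1\leq i\leq a$. If $\theta$ has arity greater than $a$, then
\eqref{E1.0.2} with $\mu=\1_0$ reads
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\Gamma^i(\theta\circ_{a+1}\nu)=(\Gamma^i\theta)\circ_a\nu .
\end{equation}
Taking $\nu=\1_0$ shows that $\Gamma^{a+1}$ maps $K(a,b+1)$ into
$K(a,b)$. The kernel is $K(a+1,b)$ by definition.

Now let $\theta\in K(a,b)$. To lift it, we multiply the $(a+1)$-st input
by a new variable, or the output if there is no such input. If $b\geq1$,
put $\theta'=\theta\circ_{a+1}\1_2$. By \eqref{E2.1.1} and
\eqref{E1.0.1},
\[
\Gamma^i\theta'=(\Gamma^i\theta)\circ_a\1_2=0,\qquad
\Gamma^{a+1}\theta'=\theta\circ_{a+1}(\1_2\circ_1\1_0)=\theta .
\]
If $b=0$, put $\theta'=\1_2\circ_1\theta$. By \eqref{E1.0.1} and
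\eqref{E1.0.2},
\[
\Gamma^i\theta'=\1_2\circ_1(\Gamma^i\theta)=0,\qquad
\Gamma^{a+1}\theta'=(\1_2\circ_2\1_0)\circ_1\theta=\theta .
\]
In both cases $\theta'\in K(a,b+1)$ is a preimage of $\theta$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Write $f(k)=\dim\up{k}(k)=\dim K(k,0)$. By Lemma \ref{lem2.1},
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
\dim K(a,b+1)=\dim K(a,b)+\dim K(a+1,b).
\end{equation}
Induction on $b$ and Pascal's rule give
$\dim K(a,b)=\sum_{k\geq0}f(a+k)\binom bk$. Setting $a=0$, and then
summing over the arity, we obtain
\begin{equation}
\label{E2.1.3}\tag{E2.1.3}
\dim\ip(n)=\sum_{k\geq0}f(k)\binom nk,\qquad
\sum_{i=0}^n\dim\ip(i)=\sum_{k\geq0}f(k)\binom{n+1}{k+1}.
\end{equation}

Let $d=\sup\{k+1\mid f(k)\neq0\}$. Since $f(0)=1$, this is a positive
integer or $\infty$. The term $\binom{n+1}{k+1}$ is a polynomial in $n$
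of degree $k+1$, and all terms in \eqref{E2.1.3} are non-negative. So
$\gkdim\ip\geq k+1$ whenever $f(k)\neq0$. If $d$ is finite, the second
sum in \eqref{E2.1.3} is a polynomial in $n$ of degree $d$. In every
case, therefore, $\gkdim\ip=d$.

(1) If $d$ is finite, the first formula in \eqref{E2.1.3} gives the
rational function
\[
G_\ip(t)=\sum_{k=0}^{d-1}f(k)\,\frac{t^k}{(1-t)^{k+1}} .
\]

(2) By Lemma \ref{lem1.1}, $\up{k}=0$ if and only if $k\geq d$. This is
the assertion, since $d=\gkdim\ip$.
\end{proof}

\section{Ideals and further remarks}
\label{sec3}

An \emph{ideal} $\I$ of $\ip$ is a family of subspaces
$\I(n)\subseteq\ip(n)$ that contains $\mu\circ_i\nu$ whenever it contains
$\mu$ or $\nu$. In the symmetric case each $\I(n)$ must also be stable
under permutations.

\begin{proof}[Proof of Corollary \ref{cor0.2}]
The contractions and the lifts $\theta\mapsto\theta'$ preserve every
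ideal $\I$. So Lemma \ref{lem2.1} holds for the spaces
$K(a,b)\cap\I(a+b)$, and as before
\[
\dim\I(n)=\sum_{k\geq0}f_\I(k)\binom nk,\qquad\text{where }
f_\I(k)=\dim\big(\up{k}(k)\cap\I(k)\big).
\]
If $\I\subsetneq\J$, then $f_\I(k)\leq f_\J(k)$ for all $k$, and the
formula shows that some inequality is strict. Hence a chain of ideals has
at most $\sum_kf(k)$ strict inclusions. This number is finite if $\ip$
has polynomial growth, and then both chain conditions hold.

For the converse we need that $\up{k}$ is an ideal, and we recall the
argument of \cite[Proposition 3.1]{BYZ}. Let $|I|<k$. By associativity,
\[
\pi^I(\mu\circ_i\nu)=\pi^J(\mu)\circ_j\pi^L(\nu).
\]
Here $L$ is the set of inputs of $\nu$ retained by $I$, the set $J$
consists of $i$ and the other retained inputs of $\mu$, and $j$ is the
position of $i$ in $J$. Thus $|L|\leq|I|$ and $|J|=|I|-|L|+1$. The right
side vanishes if $\nu\in\up{k}$, or if $\mu\in\up{k}$ and
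$L\neq\emptyset$. If $\mu\in\up{k}$ and $L=\emptyset$, then
$\pi^L(\nu)\in\Bbbk\1_0$, so the right side is a multiple of
$\pi^{J\setminus\{i\}}(\mu)=0$. In the symmetric case, equivariance shows
that a restriction of a permutation of $\theta$ is a permutation of a
restriction of $\theta$ to the same number of inputs. So $\up{k}$ is also
stable under permutations.

The ideals $\up{k}$ form a descending chain with zero intersection. Under
the descending chain condition one of them is zero, and Theorem
\ref{thm0.1}(2) applies.
\end{proof}

\begin{remark}
\label{rem3.1}
The lift $\theta\mapsto\theta'$ is linear, so Lemma \ref{lem2.1} gives a
splitting $K(a,b+1)\cong K(a,b)\oplus K(a+1,b)$. Iterating it yields an
isomorphism of vector spaces
\[
\ip(n)\cong\bigoplus_{k=0}^n\up{k}(k)^{\oplus\binom nk},
\]
with no finiteness assumption. It also shows that $\1_2$ and the spaces
$\up{k}(k)$, $k\geq0$, generate $\ip$ as a plain operad. We do not
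reprove the particular basis of \cite[Theorem 4.6]{BYZ}.
\end{remark}

\begin{remark}
\label{rem3.2}
Let $\ip$ be locally finite. By \eqref{E2.1.2}, the $a$-th forward
difference of the sequence $\dim\ip(n)$ at $n=b$ is $\dim K(a,b)$. For
the operad of unital associative algebras, where $\dim\ip(n)=n!$, the
array is Euler's difference table. Its edge $f(k)=1,0,1,2,9,\dots$ counts
derangements, in agreement with \cite[Remark 7.5(3)]{BYZ}.
\end{remark}

\end{document}
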